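\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\large}{\thesubsection.}{1em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Sharp, Distribution-Free Sensitivity Analysis for Unmeasured Confounding in Meta-Analyses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Summary}
\begin{abstract}
\noindent
The robustness of a meta-analysis to unmeasured confounding can be summarized by the proportion of studies whose true effects remain above a meaningful threshold after correction for bias. The estimator of Mathur and VanderWeele assumes normal effects, normal bias, and independence of the bias from the true effects. We remove all three assumptions. Given only the mean of the bias and a bound $s$ on its standard deviation, we find the smallest possible value of the proportion, and the smallest mean bias that can lower it to a chosen level. We construct confidence limits that are valid for any number of studies $k$ and any distribution of effects, even without exchangeability. We also determine the minimax error for estimating the sharp bound, including its constant. With a common standard error $\sigma$, this error is asymptotic to $\beta\sigma/(2s\sqrt{\log k})$, where $\beta=0.28016\ldots$ is Bernstein's constant, and the midpoint of our interval attains it. If the bias is restricted to be nonnegative and $s$ exceeds its mean, we determine the constant only to within a factor of two.
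\end{abstract}

\noindent\textbf{Key words:} Confounding; Deconvolution; Meta-analysis; Minimax risk; Partial identification; Sensitivity analysis

\section{Introduction}

Pooling observational studies reduces sampling error but leaves confounding in place. \citet{mv} proposed measuring its possible impact through $p(q)$, the proportion of studies with a true effect above a threshold $q$. They gave a consistent estimator of $p(q)$ when the effects and the log bias factors are normal and the bias is independent of the true effect. The assumptions on the bias concern quantities that are never observed. Independence is also doubtful in practice, since studies of different populations can differ in both their effects and their confounders.

Later work relaxed normality of the effects by using the calibrated estimates of \citet{wanglee}, but took the bias to be the same in every study \citep{mvrobust}. Recently, \citet{zouding} allowed arbitrary bounded biases, with a single common effect as the target. To our knowledge, no existing method gives sharp conclusions about $p(q)$ when both the effects and the biases vary freely.

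This paper answers two questions. First, how small can $p(q)$ be if only the mean and variance of the bias are specified? Second, how accurately can that bound be learned from $k$ noisy estimates if nothing is assumed about the distribution of effects? The answer to the first can differ greatly from the normal-theory value. In the example of \citet{mv}, a bias with given mean and variance leaves $38\%$ of the effects meaningfully strong under their assumptions, but can leave only $10\%$ without them. The answer to the second is an exact asymptotic minimax risk, together with a procedure that attains it.

We draw on several earlier ideas. Sharp bounds for a sum with two known marginals are due to \citet{makarov} and \citet{ruschendorf}; in our problem one marginal is known only through two moments. Moving the cheapest probability mass first is familiar from worst-case probabilities under a transport budget \citep{blanchet}. Our confidence set is an instance of the $F$-localization of \citet{ignatiadis}, and \citet{brennan} used a similar band to bound the fraction of effects above a threshold in the absence of bias. Logarithmic rates in normal deconvolution are classical \citep{fan,delaigle}. The duality between best approximation and least favorable priors comes from \citet{lepski} and \citet{cailow}. For the average absolute value of normal means, the latter authors obtained an exact constant, also involving $\beta$, for bounded means, and the rate for unbounded means. We use entire functions in place of polynomials, which yields an exact constant with no boundedness assumption.

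\section{Existing Bounds and Estimators}

For a binary exposure $X$, a binary outcome $Y$ and unmeasured confounders $U$, let $RR_{XU}=\max_u P(U=u\mid X=1)/P(U=u\mid X=0)$. Let $RR_{UY}$ be the largest ratio of outcome risks between two levels of $U$ within an exposure group. Write $M^c$ and $M^t$ for the confounded and true log relative risks. \citet{ding} proved that
\begin{equation}\label{dv}
M^t\ge M^c-B^*,\qquad B^*=\log\frac{RR_{XU}\,RR_{UY}}{RR_{XU}+RR_{UY}-1}\ge0 .
\end{equation}
Equality is possible for any values of $M^c$ and $B^*\ge0$. Indeed, choose $g\ge1$ with $g^2/(2g-1)=e^{B^*}$, and take $U$ binary with $P(U=1\mid X=1)=1$ and $P(U=1\mid X=0)=1/g$. Let $P(Y=1\mid X=x,U=u)$ be a sufficiently small multiple of $g^ue^{x(M^c-B^*)}$. Then $RR_{XU}=RR_{UY}=g$, the confounded log relative risk is $M^c$, and $M^t=M^c-B^*$.

\citet{mv} take equality in \eqref{dv}, with $M^c\sim N(\mu^c,V^c)$ and with $B^*\sim N(\mu,s^2)$ independent of $M^t$. For $s^2<V^c$ this gives
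\begin{equation}\label{mvformula}
p(q)=P(M^t>q)=1-\Phi\left(\frac{q+\mu-\mu^c}{\sqrt{V^c-s^2}}\right),
\end{equation}
which they estimate by substituting random-effects estimates $\widehat y^c_R$ and $\tau_c^2$ for $\mu^c$ and $V^c$.

\section{Meta-Analysis Setting}

Study $i$ reports $y_i=M^c_i+\sigma_i\varepsilon_i$, for $i=1,\dots,k$. The standard errors $0<\sigma_1\le\dots\le\sigma_k$ are known. The $\varepsilon_i$ are standard normal, $M_i^c$ has distribution $F_i$, and all these variables are independent. We consider two models.
\begin{itemize}
\item[(E)] \emph{Exchangeable effects:} all $F_i$ equal one arbitrary distribution.
\item[(U)] \emph{Unrestricted effects:} the $F_i$ are arbitrary. The effects may thus be fixed numbers, and they may be related to study precision.
\end{itemize}
Let $(M^c,M^t,B^*)$ refer to a study selected at random, so that $M^c$ has distribution $F=k^{-1}\sum_iF_i$. We call a joint distribution with this marginal \emph{admissible} if
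\begin{equation}\label{model}
M^t\ge M^c-B^*,\qquad B^*\ge b,\qquad E(B^*)=\mu,\qquad \Var(B^*)\le s^2 .
\end{equation}
Here $b\in\{-\infty,0\}$, $\mu>b$ and $0\le s<\infty$. Taking $b=0$ treats $B^*$ as the log bias factor in \eqref{dv}. Taking $b=-\infty$ allows bias of either sign, and then includes the model behind \eqref{mvformula}. We describe apparently causative effects; for preventive effects, change the signs of $M^c$, $M^t$ and $q$.

\section{Main Results}

All proofs are in the Appendix.

\subsection{Smallest proportion of studies with large effect sizes}

Let $D=M^c-q$, and let $d(u)=F^{-1}(u)-q$ be its left-continuous quantile function. We regard functions of $u\in(0,1)$ as random variables under the uniform distribution. For $0\le a<1$ and real $c$, define
\[
W_{a,c}(u)=\{d(u)-c\}_+\one\{u\le a\},\qquad m_a(c)=c+E(W_{a,c}),\qquad v_a(c)=\Var(W_{a,c}).
\]
The bias $c+W_{a,c}$ gives every study a baseline $c$. It then adds just enough to bring the weakest fraction $a$ of the effects down to $q$. Let $c_a$ be the unique solution of $m_a(c)=\mu$, and put
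\[
a^*=\sup\{a\in[0,1):c_a\ge b,\ v_a(c_a)\le s^2\}.
\]

\begin{theorem}\label{sharp}
For every $F$, the minimum of $p(q)$ over admissible distributions is
\[
L(F)=1-a^*,
\]
and it is attained with $M^t=M^c-B^*$. If $s>0$, then $L(F)$ is also the supremum of $0$, the quantities
\begin{equation}\label{dual1}
E\min\left\{1,\frac{(D-c)_+^2}{t^2}\right\}-\frac{s^2+(\mu-c)^2}{t^2}\qquad(c\in\mathbb R,\ t>0),
\end{equation}
and, when $b=0$, the quantities
\begin{equation}\label{dual2}
E\min\left\{1,\frac{D_+}{t}\right\}-\frac{\mu}{t}\qquad(t>0).
\end{equation}
\end{theorem}

When $b=0$, the construction following \eqref{dv} realizes the minimum with one binary confounder in each study. For $s=0$ the bound is $P(M^c>q+\mu)$, the usual correction for constant bias. For a point mass $F$, \eqref{dual1} and \eqref{dual2} give the inequalities of Cantelli and Markov. Unlike \eqref{mvformula}, the theorem does not require $s^2<V^c$.

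\subsection{Bias factor and confounding strength required to reach a given proportion}

\begin{corollary}\label{evalue}
Let $0<r<1$ and $c^*=\min\{c\ge b:v_{1-r}(c)\le s^2\}$. Some admissible distribution has $p(q)\le r$ if and only if $e^\mu\ge T_s(r,q)$, where
\[
T_s(r,q)=\exp\{m_{1-r}(c^*)\}.
\]
\end{corollary}

Thus $T_s$ is the smallest geometric mean of the bias factors that can lower the proportion to $r$. When $T_s\ge1$, the confounding strength that produces a bias factor of this size is $G_s=T_s+\sqrt{T_s^2-T_s}$. For $s=0$ we have $c^*=\max\{b,d(1-r)\}$, which recovers the quantity $T(r,q)$ of \citet{mv} whenever some bias is needed. For $b=0$ and all sufficiently large $s$,
\begin{equation}\label{Tinf}
\log T_s(r,q)=\int_0^{1-r}\{F^{-1}(u)-q\}_+\,du .
\end{equation}

If $F=N(\mu^c,V^c)$, the integrals are explicit. Put $z_a=\Phi^{-1}(a)$ and $z=(c+q-\mu^c)/\sqrt{V^c}$. For $z\le z_a$,
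\begin{equation}\label{normal}
\begin{gathered}
m_a(c)=c+\sqrt{V^c}\,A_1,\qquad v_a(c)=V^c(A_2-A_1^2),\\
A_1=\phi(z)-\phi(z_a)-z\{a-\Phi(z)\},\\
A_2=(1+z^2)\{a-\Phi(z)\}-z\phi(z)+(2z-z_a)\phi(z_a),
\end{gathered}
\end{equation}
while $A_1=A_2=0$ for $z>z_a$.

\subsection{Confidence limits without normality}

We group the studies into blocks $I_1,\dots,I_J$, with sizes $n_l$ and weights $\pi_l$. Under (E), use the single block $\{1,\dots,j\}$ with weight one, where $j\in\{2,\dots,k\}$ minimizes $\sigma_j/\sqrt{\log j}$. Under (U), use $J=\lceil\log k\rceil$ consecutive blocks whose sizes differ by at most one, with $\pi_l=n_l/k$. Let $\varsigma_l=\max_{i\in I_l}\sigma_i$, and define
\[
\widehat H_l(x)=\frac1{n_l}\sum_{i\in I_l}\Phi\left(\frac{x-y_i}{\sqrt{\varsigma_l^2-\sigma_i^2}}\right),\qquad
\epsilon_l=\frac1{n_l}+\sqrt{\frac{\log(2Jn_l/\alpha)}{2n_l}} .
\]
A summand with zero denominator means $\one\{y_i\le x\}$. Writing $\phi_\sigma$ for the $N(0,\sigma^2)$ density, let
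\[
\mathcal C=\Big\{\sum_l\pi_lQ_l:\ \text{each }Q_l\text{ is a distribution function with }\|\widehat H_l-\phi_{\varsigma_l}*Q_l\|_\infty\le\epsilon_l\Big\}.
\]
Let $L^-$ and $L^+$ be the infimum and supremum of $L$ over $\mathcal C$, both taken as zero if $\mathcal C$ is empty. The accuracy of these limits depends on
\[
\Delta_k=\min_{2\le j\le k}\frac{\sigma_j}{\sqrt{\log j}}\ \text{ under (E)},\qquad
\Delta_k=\frac{k^{-1}\sum_i\sigma_i}{\sqrt{\log k}}\ \text{ under (U)},
\]
on $\kappa=\min\{s,\mu-b\}$, and on Bernstein's constant
\[
\beta=\inf\Big\{\sup_{x\in\mathbb R}\big||x|-f(x)\big|:\ f\text{ is entire of exponential type at most }1\Big\}.
\]
This constant equals the limit of $n$ times the error of best uniform approximation to $|x|$ on $[-1,1]$ by polynomials of degree $n$ (a theorem of Bernstein; see \citealp{lubinsky}). Its value is $0.280169\ldots$ \citep{varga}.

In all asymptotic statements, $k\to\infty$ with $q,\mu,s,b$ fixed, and the $\sigma_i$ lie in a fixed interval $[\sigma_-,\sigma_+]\subset(0,\infty)$. Hence $\Delta_k$ is of order $(\log k)^{-1/2}$.

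\begin{theorem}\label{ci}
The following hold under either (E) or (U).
\begin{itemize}
\item[(a)] For every $k\ge2$, we have $P(F\in\mathcal C)\ge1-\alpha$. On this event, $L^-\le L(F)\le L^+$ simultaneously for all $q,\mu,s,b$. In particular, $p(q)\ge L^-$ whenever \eqref{model} holds.
\item[(b)] If $s>0$, then $L^+-L^-\le\{1+o(1)\}\beta\Delta_k/\kappa$, uniformly over all data sets and all $\alpha\in[1/k,1)$.
\end{itemize}
\end{theorem}

Minimizing $T_s$ or $G_s$ over $\mathcal C$ gives lower confidence limits for these quantities on the same event.

\subsection{Optimality}

Let $R_k=\inf_{\widehat L}\sup E|\widehat L-L(F)|$. The infimum is over all estimators, and the supremum is over model (E) or model (U), with the corresponding $\Delta_k$.

\begin{theorem}\label{minimax}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $s>0$, and that either $b=-\infty$ or $s\le\mu$. Then
\[
R_k=\{1+o(1)\}\,\frac{\beta\,\Delta_k}{2s},
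\]
and the estimator $(L^-+L^+)/2$ with $\alpha=1/k$ attains this risk. Moreover, fix $\alpha$, and let $\widetilde L$ be any lower confidence limit for $p(q)$ with level $1-\alpha$ throughout the model. Then, for some effect distributions depending on $k$,
\[
P\big[L(F)-\widetilde L\ge\{1-o(1)\}\beta\Delta_k/s\big]\ge1-\alpha-o(1).
\]
\item[(b)] If $b=0$ and $s>\mu$, then $\{1-o(1)\}\beta\Delta_k/(4\mu)\le R_k\le\{1+o(1)\}\beta\Delta_k/(2\mu)$.
\item[(c)] If $s=0$, then $R_k=1/2$ for every $k$.
\end{itemize}
\end{theorem}

In case (a), the worst-case shortfall of $L^-$ is therefore optimal, including its constant. Part (c) shows that under constant bias no estimator is uniformly consistent. Any positive allowance for heterogeneous bias restores uniform consistency.

Our interval is shorter when the effects have a bounded density, and it is then again of optimal order at normal distributions.

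\begin{proposition}\label{smooth}
Assume (E), and fix $s>0$, $\alpha<1/2$ and $F$.
\begin{itemize}
\item[(a)] If $F$ has a bounded density, then $L^+-L^-=O(1/\log k)$ on the event $F\in\mathcal C$.
\item[(b)] If $F$ is a nondegenerate normal distribution with $L(F)>0$, there is a constant $C_1>0$ with the following property. Any interval for $L$ with level $1-\alpha$ throughout (E) has length at least $C_1/\log k$ with probability at least $1-2\alpha-o(1)$ under $F$.
\end{itemize}
\end{proposition}

\section{Practical Use and Interpretation}

Our results separate the assumptions on the bias from those on the confounded effects. The former can be dropped at no cost in sample size. An analyst who accepts a normal model for $M^c$ can substitute $\widehat y_R^c$ and $\tau_c^2$ into \eqref{normal}. By \eqref{lip} below, for $s>0$ the resulting estimate of $L$ has error at most
\[
\big(|\widehat y^c_R-\mu^c|+|\tau_c-\sqrt{V^c}|\big)/\kappa ,
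\]
so it converges as fast as the usual random-effects estimates. Minimizing $L$ over a confidence region for $(\mu^c,V^c)$ gives a lower confidence limit for $p(q)$ of the same level. Since $L$ and $T_s$ are nonincreasing in $s$, constant bias is always the most optimistic of these analyses. We suggest reporting a range of values of $s$, together with \eqref{Tinf}.

Dropping normality of $M^c$ is expensive. For a single block of $20$ studies and $\alpha=0.05$, the radius $\epsilon_1$ is $0.46$, so $\mathcal C$ is mainly useful for large collections of studies. The finite-sample radius could be refined, but Theorem~\ref{minimax} and Proposition~\ref{smooth} show that the slow rate is unavoidable.

Calibrated estimates do not escape this difficulty. With a common standard error $\sigma$, they shrink the $y_i$ toward the pooled estimate by a factor that tends to $\rho=\{V^c/(V^c+\sigma^2)\}^{1/2}$. Their empirical distribution converges to $F$ only if the centered characteristic function $\varphi$ of $F$ satisfies $\varphi(\xi)=\varphi(\rho\xi)e^{-\rho^2\sigma^2\xi^2/2}$. Iterating this identity shows that $F$ must be normal.

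\section{Applied Example}

\citet{mv} reanalyzed $20$ studies of soy intake and breast cancer \citep{trock}, and reported $\widehat y_R^c=\log0.82$ and $\tau_c^2=0.10$. We use these rounded values, a normal $F$, and $b=0$. Table~\ref{soy} gives the bias needed to lower to $10\%$ the proportion of true relative risks below $0.90$. The entries are point estimates. Rounding of the inputs accounts for the difference between $1.65$ here and $1.63$ in the original analysis.

\begin{table}[ht]
\centering
\caption{Geometric mean bias factor required in the soy example, for $r=0.10$.}\label{soy}
\begin{tabular}{lcccc}
\toprule
Standard deviation $s$ of the log bias factor & 0 & 0.05 & 0.10 & 0.15\\
\midrule
Normal, independent bias, from \eqref{mvformula} & 1.65 & 1.64 & 1.61 & 1.57\\
Arbitrary bias, $T_s$ & 1.65 & 1.33 & 1.20 & 1.12\\
Corresponding confounding strength, $G_s$ & 2.68 & 1.99 & 1.69 & 1.49\\
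\bottomrule
\end{tabular}
\end{table}

At $s=0.10$, the value used in the original analysis, the least favorable bias factors range from $1.13$ to $1.65$ and have geometric mean $1.20$. For the same $\mu$ and $s$, \eqref{mvformula} gives a proportion of $38\%$ rather than $10\%$. At $s=0.15$ the limit \eqref{Tinf} has been reached, so no pattern of bias factors with a smaller geometric mean suffices.

\section{Discussion}

We have replaced the normal-theory formula for $p(q)$ by a bound that is valid and attained under the moment conditions \eqref{model} alone. We have also shown how accurately this bound can be estimated. With unequal standard errors, the most precise studies determine the accuracy under exchangeability, whereas the average standard error determines it otherwise.

Some limitations remain. We keep the conventional assumption of normal sampling errors with known variances. The bound is sharp given the relative risks, and further information such as baseline risks could tighten it. The least favorable bias is aligned with the effects, and subject-matter knowledge may exclude such alignment. Finally, we have not found the exact minimax constant when $b=0$ and $s>\mu$. The sharp bound, the coverage guarantee and the optimal rate all hold in that case.

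\appendix
\section{Proofs}

\subsection{Theorem \ref{sharp} and Corollary \ref{evalue}}

For $a<1$, the function $m_a$ is continuous with slope between $1-a$ and $1$, so $c_a$ exists and is unique. Also, $m_a(c)$ is continuous and nondecreasing in $a$. Hence $c_a$ is continuous and nonincreasing, and $v_a(c_a)$ is continuous by bounded convergence. Put $B_a=c_a+W_{a,c_a}$. Call $a$ \emph{feasible} if $c_a\ge b$ and $v_a(c_a)\le s^2$; the value $a=0$ is feasible.

\emph{Lower bound.} Take an admissible distribution and $a<1$ with $a\le1-p(q)$. The event $\{B^*\ge D\}$ contains $\{M^t\le q\}$, so it has probability at least $a$. For $x\ge c_a$,
\[
E(B^*-x)_+\ge E\big[(D-x)_+\one\{B^*\ge D\}\big]\ge\int_0^a\{d(u)-x\}_+\,du=E(B_a-x)_+ .
\]
For $x<c_a$, we have $E(B^*-x)_+\ge\mu-x=E(B_a-x)_+$. The means agree, so $B_a$ is smaller than $B^*$ in convex order. In particular, $v_a(c_a)\le s^2$. If $b=0$, taking $x=0$ gives $E(B_a)_+\le\mu=E(B_a)$. Then $B_a\ge0$ almost surely, and so $c_a\ge0$. Thus $a$ is feasible, and $p(q)\ge1-a^*$.

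\emph{Attainment.} If $a^*<1$, it is feasible by continuity. Set $M^c=F^{-1}(u)$, $B^*=B_{a^*}(u)$ and $M^t=M^c-B^*$. Then $M^t\le q$ for $u\le a^*$. If $a^*=1$, let feasible values $a$ increase to $1$. The $B_a$ are bounded in $L^2$ and converge pointwise to $\max\{\lim c_a,d(u)\}$. This limit has mean $\mu$ by uniform integrability and variance at most $s^2$ by Fatou's lemma. It is at least $b$ and at least $d(u)$, so using it as $B^*$ gives $p(q)=0$. In either case, drawing $B^*$ from its conditional distribution given $M^c$ within each study realizes the minimum for any given $F_1,\dots,F_k$.

\emph{Dual form.} If $\psi$ is nondecreasing with values in $[0,1]$, then $\psi(D)\le\one\{M^t>q\}+\psi(B^*)$. Taking expectations shows that \eqref{dual1} is at most $p(q)$, and that so is \eqref{dual2} when $b=0$. It remains to find equality when $s>0$ and $a=a^*<1$. By continuity, either $v_a(c_a)=s^2$ or $c_a=b=0$. In both cases $W=W_{a,c_a}$ is not almost surely zero. Hence $a>0$, $t=d(a)-c_a>0$, and $0\le W\le t$.
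\begin{itemize}
\item In the first case, $s^2\le t^2/4$. With $c=c_a$, the expectation in \eqref{dual1} is $1-a+E(W^2)/t^2$, and $E(W^2)=s^2+(\mu-c)^2$.
\item In the second case, $\mu=E(W)\le t$, and the expectation in \eqref{dual2} is $1-a+\mu/t$.
\end{itemize}
The relevant expression equals $1-a$ in each case, which proves Theorem~\ref{sharp}.

For the corollary, put $a=1-r$. The function $v_a$ is continuous, vanishes for $c\ge d(a)$, and tends to infinity as $c\to-\infty$. It is nonincreasing, because for $c'>c$ the variable $W_{a,c'}=(W_{a,c}-c'+c)_+$ is a $1$-Lipschitz function of $W_{a,c}$. So $c^*$ exists. By the arguments above, $L(F)\le r$ if and only if $a$ is feasible. This is equivalent to $c_a\ge c^*$, and hence to $\mu\ge m_a(c^*)$. \qed

\medskip
We record a consequence for $s>0$. Let $\Psi$ consist of the following functions, for all real $c$:
\[
\min\{1,(x-c)_+^2/t^2\}\quad(t\ge2\kappa),\qquad\qquad\min\{1,(x-c)_+/t\}\quad(t\ge\kappa).
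\]
Absorbing $q$ into $c$, the proof shows that if $L(F)>0$, some $\psi\in\Psi$ satisfies
\begin{equation}\label{subgrad}
L(Q)\ge L(F)+\int\psi\,d(Q-F)\quad\text{for every distribution }Q .
\end{equation}
Applying this at whichever of two distributions has the larger value of $L$ gives
\begin{equation}\label{lip}
|L(Q)-L(\widetilde Q)|\le\sup_{\psi\in\Psi}\Big|\int\psi\,d(Q-\widetilde Q)\Big| .
\end{equation}
Every $\psi\in\Psi$ is $1/\kappa$-Lipschitz, takes values in $[0,1]$, and has $\|\psi'\|_1=1$.

\subsection{Two lemmas}

Write $\widehat f(\xi)=\int e^{i\xi x}f(x)\,dx$, and call the support of $\widehat f$ the spectrum of $f$. Let $\mathcal V$ be the space of even, real Schwartz functions with spectrum in $[-1,1]$. For $K\in\mathcal V$ with $\int K=1$, put
\[
e_K(x)=|x|-(K*|\cdot|)(x)=-2\int_{|x|}^\infty(v-|x|)K(v)\,dv .
\]
This function is even, continuous and rapidly decreasing. Fix $w\in\mathcal V$ with $0\le w\le w(0)=1$. For example, take the normalized square of a function whose transform is smooth, even, nonnegative and supported in $[-1/2,1/2]$.

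\begin{lemma}\label{bern}
For every $\eta>0$ there exist:
\begin{itemize}
\item[(i)] $K\in\mathcal V$ with $\int K=1$ and $\|e_K\|_\infty\le\beta+\eta$;
\item[(ii)] symmetric random variables $Z_0,Z_1$ with all moments finite, whose characteristic functions agree on $[-1,1]$, and with $E|Z_0|-E|Z_1|\ge2\beta-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $K_0\in\mathcal V$ with integral one and spectrum in $[-1/4,1/4]$. Let $\beta'$ be the uniform distance from $e_{K_0}$ to $\mathcal V$. For $f\in\mathcal V$, the kernel $K=K_0-f''/2$ lies in $\mathcal V$, has integral one, and satisfies $e_K=e_{K_0}+f$. So (i) holds with $\beta'$ in place of $\beta$. Since $K*|\cdot|$ is entire of exponential type at most one, $\beta\le\beta'$.

Apply the Hahn--Banach theorem in the space of even continuous functions vanishing at infinity. It gives an even signed measure $\nu_0$, of total variation at most one, that annihilates $\mathcal V$ and has $\int e_{K_0}\,d\nu_0=\beta'$. Thus $\widehat\nu_0=0$ on $[-1,1]$. For $0<\theta<1/4$, let $\nu_\theta(dx)=w(\theta x)\nu_0(dx)$. This measure has total variation at most one and finite absolute moments, and its transform vanishes on $[-1+\theta,1-\theta]$. Therefore $K_0*\nu_\theta=0$. By Fubini's theorem and dominated convergence,
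\[
\int|x|\,d\nu_\theta=\int e_{K_0}\,d\nu_\theta\longrightarrow\beta'\qquad(\theta\to0).
\]
Let $\nu$ be the image of $\nu_\theta$ under $x\mapsto(1-2\theta)x$. Then $\widehat\nu$ vanishes on a neighborhood of $[-1,1]$, and $\int|x|\,d\nu\to\beta'$.

Suppose that $f$ is entire of exponential type at most one and that $|x|-f(x)$ is bounded on $\mathbb R$. By the Paley--Wiener--Schwartz theorem, $f$ has spectrum in $[-1,1]$. Hence $f=K_1*f$ for an even Schwartz function $K_1$ with $K_1*\nu=0$, and so $\int f\,d\nu=0$. It follows that $\sup_x||x|-f(x)|\ge\int|x|\,d\nu$. Thus $\beta\ge\beta'$, which proves (i).

The positive and negative parts of $2\nu$ are symmetric and have equal mass, at most one. Add the same atom at zero to each to obtain the distributions of $Z_0$ and $Z_1$. Taking $\theta$ small proves (ii).
\end{proof}

\begin{lemma}\label{deconv}
Let $K$ be a Schwartz function with spectrum in $[-1,1]$. Put $K_h=h^{-1}K(\cdot/h)$ and $\rho=\sigma/h$. There is a constant $C_K$ such that every bounded measurable $f$ satisfies
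\[
\|K_h*f\|_\infty\le C_K(1+\rho^2)e^{\rho^2/2}\|\phi_\sigma*f\|_\infty .
\]
\end{lemma}

\begin{proof}
Define $N$ by $\widehat N(\xi)=\widehat K(\xi)e^{\rho^2\xi^2/2}$, so that $K_h=N_h*\phi_\sigma$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\|N_h\|_1=\|N\|_1\le C\big(\|\widehat N\|_2+\|\widehat N'\|_2\big)\le C_K(1+\rho^2)e^{\rho^2/2}.\qedhere
\]
\end{proof}

\subsection{Theorem \ref{ci}}

(a) Let $F^{(l)}$ be the average of the $F_i$ in block $l$. In both models, $F=\sum_l\pi_lF^{(l)}$. The mean of $\widehat H_l$ is $H_l=\phi_{\varsigma_l}*F^{(l)}$, a continuous distribution function. Consider the $n_l-1$ points at which $H_l$ equals $1/n_l,\dots,(n_l-1)/n_l$. At each of them, Hoeffding's inequality bounds the probability that $|\widehat H_l-H_l|>\epsilon_l-1/n_l$ by $\alpha/(Jn_l)$. If no such deviation occurs, monotonicity gives $\|\widehat H_l-H_l\|_\infty\le\epsilon_l$. A union bound completes the proof.

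(b) Fix $\eta\in(0,1)$ and take $K$ from Lemma~\ref{bern}. For $\psi\in\Psi$, the second derivative $\psi''$ is a finite signed measure with compact support, and $\psi-\frac12|\cdot|*\psi''$ is affine. Convolution with $K_h$ preserves affine functions, so
\begin{equation}\label{bias}
(\psi-K_h*\psi)(x)=\frac h2\int e_K\Big(\frac{x-v}{h}\Big)\,\psi''(dv).
\end{equation}
For the quadratic functions in $\Psi$, the measure $\psi''$ has density $2/t^2$ on $(c,c+t)$ and an atom $-2/t$ at $c+t$. So \eqref{bias} is at most $h\|e_K\|_\infty/t+h^2\|e_K\|_1/t^2$ in absolute value, with $t\ge2\kappa$. For the linear functions, $\psi''$ has atoms $\pm1/t$ at distance $t\ge\kappa$ from each other. One of the two arguments of $e_K$ is then at least $\kappa/(2h)$ in absolute value, so its contribution is $O(h^2)$. Thus, uniformly over $\Psi$,
\[
\|\psi-K_h*\psi\|_\infty\le\frac{(\beta+\eta)h}{2\kappa}+O(h^2).
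\]
Integration by parts and $\|\psi'\|_1=1$ now give, for any two distribution functions,
\begin{equation}\label{split}
\Big|\int\psi\,d(Q-\widetilde Q)\Big|\le\frac{(\beta+\eta)h}{\kappa}+O(h^2)+\|K_h*(Q-\widetilde Q)\|_\infty .
\end{equation}

Put $\gamma=\sigma_-^2/(2\sigma_+^2)$. For large $k$, every block has $n_l\ge k^\gamma$. This is clear under (U), and under (E) it follows from $\sigma_-/\sqrt{\log j}\le\Delta_k\le\sigma_+/\sqrt{\log k}$. Take two members $\sum\pi_lQ_l$ and $\sum\pi_l\widetilde Q_l$ of $\mathcal C$. Apply \eqref{split} to $Q_l$ and $\widetilde Q_l$ with
\[
h_l=\varsigma_l\big/\sqrt{(1-\eta)\log n_l}.
\]
We have $\|\phi_{\varsigma_l}*(Q_l-\widetilde Q_l)\|_\infty\le2\epsilon_l=O(\sqrt{(\log k)/n_l})$. By Lemma~\ref{deconv}, the last term of \eqref{split} is therefore $O\{(\log k)^{3/2}k^{-\gamma\eta/2}\}$.

Under (E), $h_1=\Delta_k/\sqrt{1-\eta}$. Under (U), $\log n_l\sim\log k$, and since the blocks are consecutive,
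\[
\sum_l\pi_l\varsigma_l\le\frac1k\sum_i\sigma_i+(\sigma_+-\sigma_-)\max_l\pi_l=\frac1k\sum_i\sigma_i+o(1).
\]
In both cases $\sum_l\pi_lh_l\le\{1+o(1)\}\Delta_k/\sqrt{1-\eta}$. Sum \eqref{split} over the blocks with weights $\pi_l$, apply \eqref{lip}, and let $\eta\to0$. \qed

\subsection{Theorem \ref{minimax}}

With $\alpha=1/k$, the midpoint has risk at most $\{1+o(1)\}\beta\Delta_k/(2\kappa)+1/k$ by Theorem~\ref{ci}. This gives the upper bounds in (a) and (b).

For (c), the constant estimator $1/2$ has risk at most $1/2$. Point masses at $q+\mu$ and $q+\mu+\theta$ have $L=0$ and $L=1$, respectively. Their data distributions converge to each other in total variation as $\theta\downarrow0$, so $R_k\ge1/2$.

For the remaining lower bounds, fix $\eta>0$ and take $Z_0,Z_1$ from Lemma~\ref{bern}. Set
\[
\lambda_i=\frac{\Delta_k}{\sqrt{1+2\eta}}\ \text{ under (E)},\qquad\lambda_i=\frac{\sigma_i}{\sqrt{(1+2\eta)\log k}}\ \text{ under (U)}.
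\]
In both cases the average of the $\lambda_i$ is $\lambda=\Delta_k/\sqrt{1+2\eta}$. For $j=0,1$, let $X_j$ follow the equal mixture of the distributions of $\lambda_1Z_j,\dots,\lambda_kZ_j$. Then $X_j$ is symmetric, $E|X_j|=\lambda E|Z_j|$, and $E(X_j^2)=O(\lambda^2)$.

\emph{Step 1: the bounds are separated.} Let $x_0(u)$ be the quantile function of $X_0$. By symmetry, $x_0(u)\le0$ for $u\le1/2$ and $x_0(u)\ge0$ for $u>1/2$. For $t>0$, put
\[
W_t(u)=\{t+x_0(u)\}_+\one\{u\le1/2\}.
\]
This differs from $t\one\{u\le1/2\}$ by $O(\lambda)$ in $L^2$, uniformly in $t$. Its mean and standard deviation are therefore both $t/2+O(\lambda)$, and both are continuous in $t$.

In case (a), choose $t=2s+O(\lambda)$ with $\Var(W_t)=s^2$, and set $c=\mu-E(W_t)$. Since $W_t$ vanishes on half of the unit interval, $(EW_t)^2\le E(W_t^2)/2$. Hence $E(W_t)\le s$ and $c\ge b$. Let $Q_j$ be the distribution of $q+c+t+X_j$. Under $Q_0$, the bias $c+W_t$ is admissible and is at least $d(u)$ for $u\le1/2$. So $L(Q_0)\le1/2$.

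Now let $\psi_0(x)=\min\{1,(1+x/t)_+^2\}$. Then $E\psi_0(X_0)=1/2+E(W_t^2)/t^2$, where $E(W_t^2)=s^2+(\mu-c)^2$. Applying \eqref{dual1} to $Q_1$ gives
\[
L(Q_1)\ge1/2+E\psi_0(X_1)-E\psi_0(X_0).
\]
With $x_-=\max\{-x,0\}$, we have $|\psi_0(x)-1+2x_-/t|\le x^2/t^2$. By symmetry of the $X_j$,
\begin{equation}\label{sep}
L(Q_1)-L(Q_0)\ge\frac{E|X_0|-E|X_1|}{t}-O(\lambda^2)\ge\frac{(2\beta-\eta)\lambda}{2s}-O(\lambda^2).
\end{equation}

In case (b), take $c=0$ and choose $t=2\mu+O(\lambda)$ with $E(W_t)=\mu$. The standard deviation of $W_t$ is $\mu+O(\lambda)$, which is less than $s$ for large $k$. Repeat the argument using \eqref{dual2} and $\psi_0(x)=\min\{1,(1+x/t)_+\}$, for which $|\psi_0(x)-1+x_-/t|\le x^2/t^2$. The separation is then at least $(2\beta-\eta)\lambda/(4\mu)-O(\lambda^2)$.

\emph{Step 2: the data cannot distinguish the alternatives.} Under alternative $j$, let $M_i^c-(q+c+t)$ be $\lambda_iZ_j$ with probability $1-\lambda^2$, and standard Cauchy with probability $\lambda^2$. Both alternatives belong to the model under consideration. By \eqref{lip}, their values of $L$ are within $\lambda^2$ of $L(Q_j)$, so the separations of Step 1 persist.

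Let $f_{ji}$ be the density of $y_i-(q+c+t)$ under alternative $j$. The Cauchy component gives $f_{0i}(x)\ge C^{-1}\lambda^2/(1+x^2)$, with $C$ depending only on $\sigma_+$. The Fourier transform of $f_{1i}-f_{0i}$ is
\[
(1-\lambda^2)\,e^{-\sigma_i^2\xi^2/2}\,\big(Ee^{\mathrm i\xi\lambda_iZ_1}-Ee^{\mathrm i\xi\lambda_iZ_0}\big).
\]
The last factor is bounded, has a bounded derivative, and vanishes for $|\xi|\le1/\lambda_i$. Plancherel's identity therefore gives, with constants independent of $i$ and $k$,
\begin{align*}
\chi_i^2:=\int\frac{(f_{1i}-f_{0i})^2}{f_{0i}}
&\le\frac C{\lambda^2}\int(1+x^2)(f_{1i}-f_{0i})^2\,dx\\
&\le\frac{C'}{\lambda^2}\int_{|\xi|>1/\lambda_i}(1+\xi^2)e^{-\sigma_i^2\xi^2}\,d\xi
\le\frac{C''}{\lambda^3}\,e^{-\sigma_i^2/\lambda_i^2}.
\end{align*}
Under (U), $\sum_ie^{-\sigma_i^2/\lambda_i^2}=k^{-2\eta}$. Under (E), $\sigma_i^2/\Delta_k^2\ge\max\{\log i,\gamma\log k\}$, so this sum is at most $k^{-\gamma\eta}\sum_ii^{-1-\eta}$. Since $\lambda^{-3}=O\{(\log k)^{3/2}\}$, we obtain $\sum_i\chi_i^2\to0$. The chi-square divergence between the two joint data distributions is $\prod_i(1+\chi_i^2)-1$. Hence their total variation distance tends to zero.

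\emph{Step 3: conclusion.} By the two-point bound, every estimator has maximum risk at least $\{1/2-o(1)\}$ times the separation. Letting $\eta\to0$ gives the lower bounds on $R_k$.

For the confidence limit, equip alternative $0$ with the bias that attains its bound in Theorem~\ref{sharp}. Validity requires $\widetilde L$ to be at most that bound with probability at least $1-\alpha$. Under alternative $1$, the same event has probability at least $1-\alpha-o(1)$, and on it $L(F)-\widetilde L$ is at least the separation. Letting $\eta\to0$ sufficiently slowly in \eqref{sep} finishes the proof. \qed

\subsection{Proposition \ref{smooth}}

(a) Let $F$ and $Q$ belong to $\mathcal C$. Use $K$ and $h=h_1$ from the proof of Theorem~\ref{ci}, with $\eta=1/2$. By Lemma~\ref{deconv}, both $\|K_h*(F-Q)\|_\infty$ and $\|(w')_h*(F-Q)\|_\infty$ are $O(h^2)$. Integration by parts and the bounded density of $F$ give, uniformly in $v$,
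\[
\int w\Big(\frac{x-v}h\Big)dQ(x)\le\int w\Big(\frac{x-v}h\Big)dF(x)+\|(w')_h*(F-Q)\|_\infty=O(h).
\]
So $Q$, like $F$, gives mass $O(h)$ to every interval of length $h$. Since $e_K$ decreases rapidly, $\int|e_K\{(x-v)/h\}|\,d(F+Q)(x)=O(h)$ uniformly in $v$. The total variation of $\psi''$ is at most $2/\kappa$, so \eqref{bias} yields $\int|\psi-K_h*\psi|\,d(F+Q)=O(h^2)$. As in \eqref{split}, it follows that $|L(Q)-L(F)|=O(h^2)=O(1/\log k)$.

(b) Let $f$ be the density of $F$. Take $\psi$ from \eqref{subgrad}, with parameters $c$ and $t$, and put $x_1=c+t$. Let $F_\omega$ have density proportional to $f(x)[1+\cos\{\omega(x-x_1)\}]$. The normalizing constant is $1+O(e^{-V^c\omega^2/2})$.

The measure $(\psi f)''$ is the sum of an integrable function, an atom $-Af(x_1)$ at $x_1$ with $A\in\{1/t,2/t\}$, and possibly an atom at $x_1-t$. Let $\omega\to\infty$ through values with $\cos(\omega t)=0$. Two integrations by parts, the Riemann--Lebesgue lemma and \eqref{subgrad} give
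\[
L(F_\omega)-L(F)\ge\{Af(x_1)+o(1)\}/\omega^2 .
\]
Under $F$, the conditional distribution of $M^c_i$ given $y_i$ is normal, with variance at least $v=V^c\sigma_-^2/(V^c+\sigma_-^2)$. The likelihood ratio for $y_i$ is $1+E[\cos\{\omega(M_i^c-x_1)\}\mid y_i]$ divided by the normalizing constant. It is therefore $1+O(e^{-v\omega^2/2})$, uniformly in $y_i$.

Take the smallest permitted $\omega$ with $\omega^2\ge4(\log k)/v$. The two joint data distributions are then within $O(1/k)$ in total variation. So, under $F$, any valid interval contains both $L(F)$ and $L(F_\omega)$ with probability at least $1-2\alpha-o(1)$. These values differ by at least $C_1/\log k$. \qed

\end{document}
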